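\documentclass[envcountsame]{llncs}
\usepackage{amssymb,mathtools,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Struc}[1]{\mathcal{#1}}
\newcommand{\ECTL}{\mathsf{ECTL}^*}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\WMSO}{\mathsf{WMSO}}
\newcommand{\WMSOB}{\mathsf{WMSO{+}B}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Bound}{\mathsf{B}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\suc}{\mathsf{S}}
\newcommand{\EHD}{\textsf{EHD}}
\newcommand{\inc}{\mathrel{\bot}}
\newcommand{\Tree}{\Struc{T}_\infty}
\newcommand{\Fr}{\Struc{F}}

\begin{document}

\title{Short proofs for $\ECTL$ with tree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Carapelle, Feng, Kartzow and Lohrey proved that $\ECTL$ with constraints has a decidable satisfiability problem over semi-linear orders, over ordinal trees, and over trees of any fixed height. They also proved that their method fails for the infinite tree: no Boolean combination of $\MSO$- and $\WMSOB$-sentences expresses the existence of a homomorphism into it. We give short proofs of both theorems. The three decidability results follow from one lemma on rank functions and Rabin's theorem. The undefinability result follows from one induction on formulas, which covers both logics and needs no game for the bounding quantifier.
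\end{abstract}

\section{Introduction}

A temporal logic with constraints speaks about transition systems whose states store values from a fixed structure, the \emph{concrete domain}. Its formulas may compare values that lie a bounded number of steps apart on a path. Carapelle, Kartzow and Lohrey \cite{CKL13,CKL16} decided satisfiability of $\mathsf{CTL}^*$ and its extension $\ECTL$ with constraints over the integers. Their \emph{\EHD-method} requires a sentence that defines the countable structures with a homomorphism into the concrete domain. This sentence must belong to $\Bool(\MSO,\WMSOB)$, the Boolean closure of monadic second-order logic and weak monadic second-order logic with the bounding quantifier. The method then invokes a decidability theorem of Boja\'nczyk and Toru\'nczyk \cite{BT12}.

Together with Feng \cite{CFKL}, the same authors studied tree-like domains and obtained two main results. The first concerns $\Tree=(\N^*,<,\inc,=)$, where $<$ is the strict prefix order and $\inc$ is incomparability.

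\begin{theorem}[\cite{CFKL}]\label{thm:neg}
The countable $\{<,\inc,=\}$-structures with a homomorphism into $\Tree$ are not the countable models of any $\Bool(\MSO,\WMSOB)$-sentence.
\end{theorem}

\begin{theorem}[\cite{CFKL}]\label{thm:pos}
Let $\Gamma$ be the class of
\begin{enumerate}[(1)]
\item all semi-linear orders,
\item all ordinal trees, or
\item all trees of height $h$, for a fixed $h\in\N$.
\end{enumerate}
It is decidable whether a given $\ECTL$-formula with constraints is satisfiable over some member of $\Gamma$.
\end{theorem}

We reprove both theorems. We rely only on Rabin's theorem, first-order compactness, and two textbook facts about $\MSO$-equivalence.

The proof of Theorem~\ref{thm:neg} in \cite{CFKL} introduces an Ehrenfeucht--Fra\"iss\'e game for $\WMSOB$ and proves that it captures the logic. It then maintains an invariant with many clauses, and handles bound moves by a different strategy in each of its two structures. The logic $\MSO$ needs a further argument. The journal version \cite{CFKL17} also uses this game, and we know of no other proof. We instead obtain both structures from a single graph, by replacing its vertices with finite linear orders. Any two such structures that are \emph{rich} in a simple sense are indistinguishable (Lemma~\ref{lem:match}). Richness is the same condition on both sides, so one counting step deals with the bounding quantifier, and the same induction covers $\MSO$.

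For Theorem~\ref{thm:pos}, the paper \cite{CFKL} has a separate argument for each class: Rado's selection lemma with an induction on finite graphs, a transfinite construction, and an analysis of levels. We show that a homomorphism into an ordinal tree exists exactly when the vertices can be ranked suitably (Lemma~\ref{lem:rank}). Each of the three cases then takes a few lines.

Several ideas are borrowed. From \cite{CFKL} we take central points and the criteria in Propositions~\ref{prop:ord} and~\ref{prop:semi}. Our zigzags are a variant of their ``triple-u'' gadgets. The choice of chain lengths, and the idea of copying a fixed fraction of a large set into unused gadgets, are also theirs. Bodirsky and Kutz \cite{BK07} had earlier solved finite tree descriptions by recursively removing possible roots from components, and our rankings are modelled on the vertex rankings used for tree-depth. Proposition~\ref{prop:red} is a special case of the reduction in \cite{CKL16}, for which we include a direct proof. Treating the bounding quantifier by induction on formulas is usual in composition arguments, see e.g.\ \cite{Parys20}.

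Section~\ref{sec:prel} fixes notation and reduces satisfiability to definability of homomorphisms. Sections~\ref{sec:ord}--\ref{sec:height} prove Theorem~\ref{thm:pos}. Section~\ref{sec:trees} proves Theorem~\ref{thm:neg} and uses none of the preceding results.

\section{Preliminaries}\label{sec:prel}

\subsection{Tree-like Structures}

A \emph{graph} is a non-empty structure $\Struc A=(A,<,\inc)$ with two arbitrary binary relations. A \emph{homomorphism} is a map that preserves the relations; it need not be injective. We say that $\Struc A$ \emph{maps into} $\Struc B$ if a homomorphism from $\Struc A$ to $\Struc B$ exists. A strict partial order is viewed as a graph in which $x\inc y$ holds iff neither $x\le y$ nor $y\le x$.

A partial order is \emph{semi-linear} if the elements below any given element are linearly ordered. It is an \emph{ordinal tree} if they are well-ordered and there is a least element, the \emph{root}. The \emph{level} of a node $t$ is the order type of $\{u\mid u<t\}$. A \emph{tree} is an ordinal tree with finite levels only. It has \emph{height} $h$ if its largest level is $h$.

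\subsection{Logics}

In $\MSO$ set variables range over all subsets, and in $\WMSO$ over finite subsets. The logic $\WMSOB$ adds to $\WMSO$ formulas $\Bound X\,\chi$, which state that the finite sets $X$ satisfying $\chi$ have bounded size.

We write $\Struc C\equiv_j\Struc D$ if $\Struc C$ and $\Struc D$ satisfy the same $\MSO$-sentences of quantifier rank at most $j$. For finite relational signatures the following is standard \cite{EF95}.
\begin{enumerate}[(F1)]
\item The relation $\equiv_j$ has finitely many classes.
\item If $\Struc C\equiv_{j+1}\Struc D$, then for every subset $X$ of $\Struc C$ there is a subset $Y$ of $\Struc D$ with $(\Struc C,X)\equiv_j(\Struc D,Y)$.
\end{enumerate}
\emph{Rabin's theorem} \cite{Rabin69} states that the $\MSO$-theory of $\N^*$ with the prefix order, the lexicographic order and the maps $w\mapsto wa$ ($a\in\N$) is decidable. Finiteness is definable in this structure: a set is finite iff each of its non-empty subsets has a lexicographically least and a lexicographically greatest element.

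A \emph{Kripke structure} is a transition system whose nodes carry sets of propositions and have at least one successor each. A \emph{constraint graph} over a partial order $\Struc C$ is a Kripke structure together with a map from its nodes to $\Struc C$ for every function symbol $f$. A \emph{path formula} $\psi(X_1,\dots,X_m)$ is an $\MSO$-formula about the positions of an infinite path $\pi$. It may use the successor function $\suc$, the propositions, and \emph{constraints}
\[
 f\suc^i(x)\circ f'\suc^j(x)\qquad({\circ}\in\{<,\inc,=\}),
\]
which mean $f(\pi(x+i))\circ f'(\pi(x+j))$. The formulas of \emph{constraint $\ECTL$} are
\[
 \varphi::=\Ex\psi(\varphi_1,\dots,\varphi_m)\mid\neg\varphi\mid\varphi\wedge\varphi\qquad(m\ge0).
\]
Here $\Ex\psi(\varphi_1,\dots,\varphi_m)$ holds at a node if some infinite path from that node satisfies $\psi$ when each $X_t$ is the set of positions where $\varphi_t$ holds. A formula is \emph{satisfiable over} a class $\Gamma$ if it holds at some node of some constraint graph over a member of $\Gamma$.

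\subsection{From Definable Homomorphisms to Satisfiability}

A class $\Gamma$ has the property \EHD{} if some $\Bool(\MSO,\WMSOB)$-sentence holds in exactly those countable graphs that map into a member of $\Gamma$. We only need the case where the bounding quantifier does not occur.

\begin{proposition}[cf.\ \cite{CKL16}]\label{prop:red}
Let $\Gamma$ be a class of partial orders whose property \EHD{} is witnessed by a sentence $\theta$ of $\MSO$ or of $\WMSO$. Then satisfiability of constraint $\ECTL$ over $\Gamma$ is decidable.
\end{proposition}

\begin{proof}
Let $\varphi$ be given, with function symbols among $f_0,\dots,f_n$ and with $i,j\le e$ in all its constraints.

\emph{Models on $\N^*$.} Suppose that $\varphi$ holds at a node $d$. For every node, fix a successor and a witnessing path for each subformula $\Ex\psi(\dots)$ of $\varphi$ that is true there. Closing $\{d\}$ under these choices gives a countable set $D$. Choose $g\colon\N^*\to D$ with $g(\varepsilon)=d$ that maps the children of each $w$ onto the successors of $g(w)$ in $D$. Pull back propositions and values along $g$. Paths from $w$ are mapped to paths from $g(w)$, and every fixed witness at $g(w)$ is such an image. By induction, $w$ and $g(w)$ satisfy the same subformulas of $\varphi$. So it suffices to consider constraint graphs on $\N^*$ with the child relation, and to evaluate $\varphi$ at the root.

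\emph{Labellings.} A \emph{term} is an expression $f_a\suc^i$ with $a\le n$ and $i\le e$. A \emph{label} is an expression $t\circ t'$ with terms $t,t'$ and ${\circ}\in\{<,\inc,=\}$. For $|w|\ge e$, let $w_0<\dots<w_e=w$ be the $e+1$ longest prefixes of $w$. The label $f_a\suc^i\circ f_b\suc^j$ is \emph{true at} $w$ if $f_a(w_i)\circ f_b(w_j)$. A \emph{labelling} $L$ assigns a set of labels to every $w$ with $|w|\ge e$. It is \emph{complete} if, for all $w,t,t'$, the set $L(w)$ contains one of
\[
 t<t',\qquad t'<t,\qquad t=t',\qquad t\inc t'.
\]
It is \emph{realizable} if the $f_a$ can be interpreted in a member of $\Gamma$ so that, for every $w$, all labels in $L(w)$ are true at $w$. In a partial order exactly one of the four alternatives holds. Hence the complete realizable labellings are precisely those that list all true labels of some constraint graph over a member of $\Gamma$.

\emph{Translation.} Encode $L$ and the propositions of $\varphi$ by finitely many set variables. Completeness is first-order. Truth of $\varphi$ at the root is expressed in $\MSO$ by induction on $\varphi$: quantify a path as a set of nodes, relativize $\psi$ to it, and read each constraint at $x$ from the labels $e$ steps further along the path.

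For realizability, let the node $wa$ stand for the value $f_a(w)$, and put $V=\{wa\mid w\in\N^*,\,a\le n\}$. Each label $f_a\suc^i\circ f_b\suc^j$ in $L(w)$ gives a $\circ$-edge from $w_ia$ to $w_jb$. These edges are $\MSO$-definable from $L$, and so is the equivalence $\approx$ on $V$ generated by the $=$-edges. Now $L$ is realizable iff the graph $V/{\approx}$, with the induced $<$- and $\inc$-edges, maps into a member of $\Gamma$, that is, iff it satisfies $\theta$. This is an $\MSO$-property of $L$: let a node represent its class, and let a (finite) set represent the (finite) set of classes that it meets.

Quantifying the set variables existentially, we have computed an $\MSO$-sentence that holds in $\N^*$ iff $\varphi$ is satisfiable over $\Gamma$. Rabin's theorem applies. \qed
\end{proof}

\section{Constraints over Ordinal Trees}\label{sec:ord}

Let $\Struc A=(A,<,\inc)$ be a graph. A set $X\subseteq A$ is \emph{connected} if any two of its elements are joined within $X$ by a path of $<$-edges, traversed in either direction. An element $x\in X$ is \emph{central} in $X$ if no $y\in X$ satisfies $y<x$, $y\inc x$ or $x\inc y$. Both notions are definable in $\MSO$ and, for finite $X$, by the same formulas in $\WMSO$.

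Let $\rho$ be a map from $A$ to the ordinals. For $\alpha>0$, the \emph{$\alpha$-components} are the connected components of $\{x\mid\rho(x)\ge\alpha\}$. The only \emph{$0$-component} is $A$. If $\alpha<\beta$, then each $\beta$-component lies in exactly one $\alpha$-component. Let $C_x$ be the $\rho(x)$-component that contains $x$.

\begin{definition}
The map $\rho$ is a \emph{ranking} of $\Struc A$ if every $x\in A$ is central in $C_x$.
\end{definition}

\begin{lemma}\label{lem:rank}
Let $\kappa>0$ be an ordinal. A graph has a ranking with values below $\kappa$ if and only if it maps into an ordinal tree with all levels below $\kappa$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Order the pairs $(\alpha,C)$, where $\alpha<\kappa$ and $C$ is an $\alpha$-component, by
\[
 (\alpha,C)<(\beta,D)\iff\alpha<\beta\text{ and }C\supseteq D .
\]
Below $(\beta,D)$ there is one pair for each $\alpha<\beta$, and these pairs form a chain. So this is an ordinal tree with root $(0,A)$, in which $(\beta,D)$ has level $\beta$. Put $g(x)=(\rho(x),C_x)$.

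Let $x<y$. If $\rho(y)\le\rho(x)$, then $x\in C_y$, although $y$ is central in $C_y$. Hence $\rho(x)<\rho(y)$. Then $y\in C_x$, so $C_y\subseteq C_x$ and $g(x)<g(y)$. Now let $x\inc y$. If $g(x)\le g(y)$, then $y\in C_y\subseteq C_x$, although $x$ is central in $C_x$. The case $g(y)\le g(x)$ is excluded in the same way. Thus $g$ is a homomorphism.

($\Leftarrow$) Given a homomorphism $g$, let $\rho(x)$ be the level of $g(x)$. Fix $x$ and put $\alpha=\rho(x)$. It suffices to show that $g(x)\le g(y)$ for all $y\in C_x$, since this excludes $y<x$, $y\inc x$ and $x\inc y$. If $\alpha=0$, then $g(x)$ is the root. Otherwise, note that two comparable nodes of level at least $\alpha$ lie weakly above the same node of level $\alpha$. Following a path from $x$ to $y$ in $C_x$, we see that all images lie weakly above $g(x)$. \qed
\end{proof}

\begin{proposition}\label{prop:ord}
A graph maps into an ordinal tree if and only if each of its non-empty connected subsets has a central element.
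\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:rank}. Given a ranking and a non-empty connected set $X$, take $x\in X$ of least rank. Then $X\subseteq C_x$, so $x$ is central in $X$.

Conversely, run through the ordinals $\alpha=1,2,\dots$ until every element has a rank. At stage $\alpha$, choose a connected component of the unranked elements and give rank $\alpha$ to one of its central elements $x$. The chosen component is then $C_x$, so we obtain a ranking. \qed
\end{proof}

This criterion is an $\MSO$-sentence, so Proposition~\ref{prop:red} yields Theorem~\ref{thm:pos}(2).

\section{Constraints over Semi-Linear Orders}\label{sec:semi}

\begin{proposition}\label{prop:semi}
A graph maps into a semi-linear order if and only if each of its finite non-empty connected subsets has a central element.
\end{proposition}

\begin{proof}
Take the first-order axioms of semi-linear orders, a constant for each vertex of the graph, and an atomic sentence for each edge. By compactness, the graph maps into a semi-linear order iff all its finite induced subgraphs do. A finite graph maps into a semi-linear order iff it maps into an ordinal tree: restrict the order to the finite image and add a new least element. Now apply Proposition~\ref{prop:ord} to the finite induced subgraphs. \qed
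\end{proof}

This criterion is a $\WMSO$-sentence, which gives Theorem~\ref{thm:pos}(1).

\section{Constraints over Trees of Fixed Height}\label{sec:height}

\begin{proposition}\label{prop:height}
For each $h\in\N$, an $\MSO$-sentence defines the graphs that map into a tree of height $h$.
\end{proposition}

\begin{proof}
A tree of smaller height extends to one of height $h$ by attaching a new branch to its root. By Lemma~\ref{lem:rank}, we therefore have to express that a ranking with values in $\{0,\dots,h\}$ exists. The sentence asks for a partition into possibly empty sets $R_0,\dots,R_h$ with the following property. Whenever $x\in R_\alpha$ and $y<x$, $y\inc x$ or $x\inc y$, we have $\alpha>0$ and no connected subset of $R_\alpha\cup\dots\cup R_h$ contains both $x$ and $y$. \qed
\end{proof}

With Proposition~\ref{prop:red}, this completes the proof of Theorem~\ref{thm:pos}.

\section{Failure of \EHD{} for Trees}\label{sec:trees}

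Fix a $\Bool(\MSO,\WMSOB)$-sentence $\theta$. We construct countable graphs $\Struc E$ and $\Struc U$ that agree on $\theta$, such that $\Struc E$ maps into $\Tree$ and $\Struc U$ maps into no tree. In both, the symbol $=$ is interpreted as the identity.

By representing elements as singletons, we may assume that $\theta$ has set variables only, with atomic formulas $X\subseteq Y$, $X<Y$ and $X\inc Y$. The last two say that some element of $X$ is in the given relation to some element of $Y$. Let $k$ be the quantifier rank of $\theta$ in this syntax. By (F1), there is an infinite set $I$ of positive integers such that the linear orders with sizes in $I$ are pairwise $\equiv_{k+2}$-equivalent.

\subsection{The Two Zigzag Structures}

The \emph{frame} $\Fr$ has the vertices $l$, $r$ and $(i,s)$ for $i\in\N$ and $1\le s\le5$. Its edges are $l\inc r$ and, for every $i$,
\[
 l<(i,1)>(i,2)<(i,3)>(i,4)<(i,5)>r .
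\]
The five vertices $(i,s)$ form the $i$-th \emph{zigzag}. Let $\lambda$ assign a positive integer to each vertex. The graph $\Fr[\lambda]$ arises by replacing each vertex $v$ with a strict linear order of size $\lambda(v)$, the \emph{block} of $v$. Each edge of $\Fr$ is replaced with all corresponding edges between the two blocks. We identify a block of size one with its vertex.

\begin{definition}
The map $\lambda$ is \emph{rich} if, for $s=2$ and for $s=4$, the sequence $\lambda(0,s),\lambda(1,s),\dots$ consists of elements of $I$ and contains each of them infinitely often, and $\lambda$ is $1$ on all other vertices.
\end{definition}

Let $m=\min I$. We define two graphs $\Fr[\lambda]$ with rich $\lambda$ by listing the pairs of sizes $(\lambda(i,2),\lambda(i,4))$, each of which is used for infinitely many $i$:
\begin{itemize}
\item in $\Struc E$, the pairs are $(m,n)$ and $(n,m)$ for $n\in I$;
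\item in $\Struc U$, the pairs are $(n,n)$ for $n\in I$.
\end{itemize}

\begin{lemma}\label{lem:EU}
$\Struc E$ maps into $\Tree$, and $\Struc U$ maps into no tree.
\end{lemma}

\begin{proof}
Let $p_t$ and $q_t$ be the prefixes of length $t$ of $0^\omega$ and $0^m1^\omega$, so that $p_t=q_t$ for $t\le m$. Send $l$ and $r$ to the incomparable words $p_{m+1}$ and $q_{m+1}$. In a zigzag of $\Struc E$ with sizes $(m,n)$, send the blocks of $(i,1),\dots,(i,5)$, preserving their order, onto
\[
 \{p_{n+2}\},\quad\{q_1,\dots,q_m\},\quad\{q_{n+2}\},\quad\{q_1,\dots,q_n\},\quad\{q_{n+2}\}.
\]
All edges are preserved, because $n\ge m$ and $q_m=p_m$. For sizes $(n,m)$ use the mirror image, exchanging $p$ with $q$ and $s$ with $6-s$.

Suppose that $g$ is a homomorphism from $\Struc U$ to a tree. Take a zigzag $i$ with sizes $(n,n)$, where $n$ exceeds the levels of $g(l)$ and $g(r)$. Let $a$ be the greatest element of the block of $(i,2)$. Then $g(a)$ has level at least $n-1$. Both $g(l)$ and $g(a)$ lie below $g(i,1)$, so they are comparable, and their levels force $g(l)\le g(a)<g(i,3)$. Symmetrically, $g(r)<g(i,3)$. Hence $g(l)$ and $g(r)$ are comparable, contradicting $l\inc r$. \qed
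\end{proof}

\subsection{Rich Structures Are Indistinguishable}

Let $\bar X$ and $\bar Y$ be equally long tuples of subsets of $\Fr[\lambda]$ and $\Fr[\mu]$. We call $(\Fr[\lambda],\bar X)$ and $(\Fr[\mu],\bar Y)$ \emph{$j$-matched} if, for every vertex $v$ of $\Fr$, the two blocks of $v$, expanded by the restrictions of $\bar X$ and $\bar Y$, are $\equiv_{j+2}$-equivalent. Corresponding sets then meet the same blocks. In particular, one is finite iff the other is.

\begin{lemma}\label{lem:match}
Let $\lambda,\mu$ be rich, let $j\le k$, and let $(\Fr[\lambda],\bar X)$ and $(\Fr[\mu],\bar Y)$ be $j$-matched. Then they satisfy the same $\MSO$-formulas of quantifier rank at most $j$. If all sets in $\bar X$ and $\bar Y$ are finite, the same is true for $\WMSOB$.
\end{lemma}

\begin{proof}
We use induction on the formula, for all $\lambda,\mu,j,\bar X,\bar Y$ at once. The Boolean cases are trivial. The hypothesis is symmetric, so one direction suffices in each quantifier case.

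\emph{Atomic formulas.} The truth of an atomic formula depends only on the blocks in which it holds and on the blocks that its two sets meet. Each of these is a property of one block, expressible with at most two quantifiers.

\emph{The formula $\exists X\,\chi$.} Let $X$ be a witness in $\Fr[\lambda]$. Applying (F2) in every block gives a set $Y$ such that $(\Fr[\lambda],\bar X,X)$ and $(\Fr[\mu],\bar Y,Y)$ are $(j-1)$-matched. If $X$ is finite, so is $Y$. By induction, $Y$ is a witness in $\Fr[\mu]$.

\emph{The formula $\Bound X\,\chi$.} Here $\bar X$ and $\bar Y$ consist of finite sets. Call a zigzag \emph{free} if no set of $\bar X$, equivalently of $\bar Y$, meets its blocks. The number $c$ of elements of $\Fr[\lambda]$ outside the free zigzags is finite. Given a finite set $X$ with $\Fr[\lambda]\models\chi(\bar X,X)$, we find a finite set $Y$ with
\[
 \Fr[\mu]\models\chi(\bar Y,Y)\qquad\text{and}\qquad|Y|\ge(|X|-c)/5 .
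\]
As $c$ does not depend on $X$, this transfers unboundedness from $\Fr[\lambda]$ to $\Fr[\mu]$.

For some $s$, at least $(|X|-c)/5$ elements of $X$ lie in the blocks $(i,s)$ of free zigzags. Let $J$ be the finite set of free $i$ for which $X$ meets the block $(i,s)$. Since $\lambda$ and $\mu$ are rich, each size $\lambda(i,s)$ equals $\mu(i',s)$ for infinitely many free $i'$. So we can renumber the free zigzags of $\Fr[\mu]$ to achieve
\[
 \mu(i,s)=\lambda(i,s)\qquad\text{for all }i\in J.
\]
Renumbering replaces $(\Fr[\mu],\bar Y)$ with an isomorphic structure and keeps $\mu$ rich. The structures also remain $j$-matched, since corresponding blocks of free zigzags carry only empty sets and have sizes that are both in $I$ or both $1$.

Now let $Y$ be an exact copy of $X$ in the blocks $(i,s)$ with $i\in J$, and choose it by (F2) in all other blocks. The expanded structures are $(j-1)$-matched, so $Y$ is finite and satisfies $\chi$ by induction. The copied part alone has at least $(|X|-c)/5$ elements. \qed
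\end{proof}

\begin{proof}[of Theorem~\ref{thm:neg}]
By the choice of $I$, the graphs $\Struc E$ and $\Struc U$, with empty tuples, are $k$-matched. By Lemma~\ref{lem:match} they agree on all $\MSO$- and $\WMSOB$-sentences of quantifier rank at most $k$, and hence on $\theta$. By Lemma~\ref{lem:EU}, exactly one of them maps into $\Tree$. So $\theta$ does not define this property. \qed
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:neg} limits the \EHD-method and does not imply undecidability. Indeed, satisfiability with constraints over $\Tree$ was later shown to be decidable for $\mathsf{LTL}$ and $\mathsf{CTL}^*$ by Demri and Deters \cite{DD16}, and independently for $\mathsf{LTL}$ by Kartzow and Weidner \cite{KW15}. Our use of Rabin's theorem gives no useful complexity bound. In particular, we do not address the conjecture in \cite{CFKL} that cases (1) and (2) of Theorem~\ref{thm:pos} can be decided in doubly exponential time.

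\end{document}
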